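\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{indentfirst,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fu}{{\mathfrak u}}
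\newcommand{\cl}{{}^{\rm cl}}
\newcommand{\Prism}{{\boldsymbol\Delta}}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\rk}{rk}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Perf}{{\mathrm{Perf}}}

\begin{document}
\title{Which derived Emerton--Gee stacks are classical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Min proved that the derived stack of Laurent $F$-crystals on $(\calO_K)_{\Prism}$ agrees with the left Kan extension of the Emerton--Gee stack after sheafification and nilcompletion. We show that neither operation is needed, for $\GL_d$ and for every generalised reductive group. For an arbitrary linear algebraic group over $\bQ$, all sufficiently large $p$ and all finite extensions $K/\bQ_p$, we then determine exactly when the derived Emerton--Gee stack is classical, in terms of the abelianisation and the coadjoint representation. Finally we prove that the stack of perfect complexes of Laurent $F$-crystals is classical precisely at the shifts of vector bundles.
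\end{abstract}

\tableofcontents

\section{Introduction}
Let $K$ be an extension of $\bQ_p$ of finite degree $n$. The spectral side of the conjectural categorical $p$-adic local Langlands correspondence \cite{EGH22} is built on the stack $\calX_{\rm EG}$ of rank $d$ \'etale $(\varphi,\Gamma)$-modules \cite{EG22}. Using Laurent $F$-crystals, Min extended $\calX_{\rm EG}$ to a functor $\calX$ on $p$-nilpotent animated rings \cite{Min23}, and later defined an analogue $\calX_G$ for an affine group scheme $G$ over $\bZ_p$ \cite{Min24}.

Any such functor $\calF$ has a restriction $\cl\calF$ to discrete rings, and receives a map from the left Kan extension of this restriction,
\[
\epsilon_{\calF}:\Lan\cl\calF\to\calF .
\]
We call $\calF$ \emph{classical} if $\epsilon_\calF$ is an equivalence, and \emph{weakly classical} if $\epsilon_\calF$ becomes an equivalence after \'etale sheafification followed by nilcompletion. The main theorem of \cite{Min23} says that $\calX$ is weakly classical. The strongest result known to us, \cite[Theorems 1.8 and 1.13]{Min24}, gives the same conclusion for $\calX_G$ when $G$ is connected reductive, and for a modification of $\calX_G$ when $G$ is generalised reductive (that is, $G$ is smooth affine, $G^0$ is reductive and $G/G^0$ is finite). These theorems rest on the dimension formula of \cite{BIP23} and \cite{PQ24} for the framed deformation rings $R^\square_{\bar\rho}$ of $G_K$. They do not identify the left Kan extension itself, and they say nothing about non-truncated rings. Our first result does both.

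\begin{thm}[Theorem \ref{main1}]\label{intro1}
Let $G$ be a smooth affine group scheme over $\bZ_p$. The following are equivalent.
\begin{enumerate}
\item $\calX_G$ is classical.
\item $\calX_G$ is weakly classical.
\item $\dim R^\square_{\bar\rho}=1+(n+1)\dim G$ for every continuous $\bar\rho:G_K\to G(\bar\bF_p)$.
\end{enumerate}
They hold if $G$ is generalised reductive. In particular $\calX(R)\simeq(\Lan\calX_{\rm EG})(R)$ for every $p$-nilpotent animated ring $R$.
\end{thm}

The introduction of \cite{Min23} leaves open whether classicality holds for all groups. Our second result describes the groups for which it does. Let $\chi$ be the cyclotomic character and $\fg$ the Lie algebra of $G$. The answer involves two invariants.

Let $A_G$ be the unipotent part of the abelianisation of $G^0_{\bar\bF_p}$. It is killed by a power of $p$. For a continuous $\bar\rho:G_K\to G(\bar\bF_p)$ put
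\[
a(\bar\rho)=\dim\{y\in A_G:\ \bar\rho(\sigma)y\bar\rho(\sigma)^{-1}=y^{\chi(\sigma)}\text{ for all }\sigma\in G_K\}.
\]
For $\xi\in\fg^*$ let $2m(\xi)$ be the rank of the alternating form $\xi([-,-])$. In characteristic zero or large characteristic this is the dimension of the coadjoint orbit of $\xi$. Put
\[
C_m=\{\xi\in\fg^*_{\bar\bF_p}:\ m(\xi)=m,\text{ and }\xi\in H^0(G_K,\fg^*_{\bar\rho}(1))\text{ for some }\bar\rho\},
\]
and let $\dim C_m$ be the dimension of its Zariski closure. Consider the conditions
\begin{itemize}
\item[(A)] $a(\bar\rho)\leq1$ for all $\bar\rho$;
\item[(B)] $\dim C_m\leq(n+2)m$ for all $m\geq1$.
\end{itemize}

\begin{thm}[Theorem \ref{main2}]\label{intro2}\leavevmode
\begin{enumerate}
\item Let $p$ be odd and let $G$ be smooth affine over $\bZ_p$ with $\pi_0(G_{\bar\bF_p})$ of order prime to $p$. If $n>2(\dim G)^2$, then $\calX_G$ is classical if and only if {\rm(A)} holds.
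\item Let $G$ be smooth affine over $\bZ[1/N]$. There is a constant $p_0(G)$ such that, for every $p>p_0(G)$ and every finite extension $K/\bQ_p$, the stack $\calX_G$ is classical if and only if {\rm(A)} and {\rm(B)} hold.
\end{enumerate}
\end{thm}

For example, when $p$ is large, $\calX_{\bG_a^r}$ is classical if and only if $r\leq1$ or $\mu_p\not\subset K$. For the group $\bG_m\ltimes\bG_a^r$ of homotheties and translations we have $A_G=0$ and $\dim C_1=r+1$, so its stack is classical if and only if $r\leq n+1$.

It is also suggested in \cite[Remark 1.7]{Min23} that the stack $\calX_\Perf$ of Laurent $F$-crystals of perfect complexes should be weakly classical. This fails at every point not already covered by the case of vector bundles. Classicality at a point is explained in Definition \ref{dfn-chart}.

\begin{thm}[Theorem \ref{main3}]\label{intro3}
The stack $\calX_\Perf$ is classical at a finite-field point $\calE$ if and only if $\calE$ is a shift of a vector bundle. In particular it is not weakly classical.
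\end{thm}

We now describe the proofs. Theorems \ref{intro1} and \ref{intro3} come from a criterion for abstract derived prestacks, Theorem \ref{criterion}, which assumes neither descent nor algebraicity. We build a versal Noetherian formal chart through every finite type point. If these charts are smooth in the derived sense, then every point lifts to one of them without passing to a cover, and an induction on connectivity shows that $\epsilon_\calF$ is an equivalence. The charts are a variant, with discrete rings, of constructions of Schlessinger \cite{Sch68} and Lurie \cite[\S18.2.5]{Lur18}. Related Kan extension theorems for smooth stacks and formally smooth ind-schemes are in \cite[Appendix A]{EHKSY} and \cite{GR14}. The infinitesimal form of Theorem \ref{intro1} is \cite[Lemma 7.5]{GV18}. From \cite{Min23,Min24} we take the descriptions of $\cl\calX_G$ and of the cotangent complex of $\calX$, but not the classicality theorems.

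Theorem \ref{intro2} is then a question about dimensions of deformation rings. For large $n$ we use the presentation of $G_K$ due to Jannsen--Wingberg, together with the principle that a long product of dominant morphisms to a group is flat (cf.\ \cite{GH19}). For bounded $n$ and large $p$ we compare deformation rings with quadratic cones, in the spirit of Goldman--Millson \cite{GM88}. The shape of (B) is what the Frobenius formula for surface groups and Kirillov's orbit method would predict. For the failure of the complete intersection property for surface groups and unipotent targets, see \cite{Li24}.

\begin{rmk}
Theorems \ref{intro1} and \ref{intro3} hold for all $p$ and $K$. Outside the two ranges of Theorem \ref{intro2}, in particular for $p=2$, we do not have a group-theoretic form of condition (3) of Theorem \ref{intro1} for general non-reductive groups.
\end{rmk}

\subsection*{Convention}
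\begin{enumerate}
\item A derived prestack is a functor from $p$-nilpotent animated $\bZ_p$-algebras to anima. Colimits of prestacks are objectwise.
\item A finite type ring is a discrete algebra of finite type over some $\bZ/p^a$, and $k$ is a finite field of characteristic $p$.
\item We write $\omega$ for $\chi$ modulo $p$. Galois cohomology is continuous, $H^i(M)=H^i(G_K,M)$ and $h^i(M)=\dim H^i(M)$. We freely use Tate duality and the formula $h^0-h^1+h^2=-n\dim M$.
\end{enumerate}

\section{$\calF\simeq\Lan\cl\calF$}
In this section we reduce the classicality of a derived prestack to a condition at its finite-field points.

\subsection{Admissible prestacks}
Recall that $\calF$ \emph{admits a deformation theory} if it is nilcomplete and preserves the pullbacks $R_1\times_{R_0}R_2$ for which $\pi_0R_1\to\pi_0R_0$ is surjective with nilpotent kernel (cf.\ \cite[Chapter 1]{GR17}, \cite[\S3.2]{Min23}). All prestacks in this subsection and the next are assumed to do so.

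For $y\in\calF(R)$ and a connective $R$-module $M$, the anima $\fib_y(\calF(R\oplus M[j])\to\calF(R))$ form a spectrum $T_y(\calF;M)$. If $M$ is a module over an $R$-algebra $R'$, this spectrum is unchanged when $y$ is replaced by its image in $\calF(R')$. For a map $U\to\calF$ we let $T(U/\calF;M)$ be the fibre of $T(U;M)\to T(\calF;M)$. We put $T^i=\pi_{-i}T$. At a $k$-point we omit $M=k$ from the notation and put $t^i=\dim_kT^i$. Writing a square-zero extension as $R\times_{R\oplus M[1]}R$ gives the following standard fact.

\begin{fact}\label{obstruction}
Let $y\in\calF(R)$. A square-zero extension $R'$ of $R$ by $M$, with an extension $y'\in\calF(R')$ of $y$, has a class in $T^1(\Spec R/\calF;M)$, and all classes arise in this way. A lift $u\in U(R)$ of $y$ extends to a lift of $y'$ if and only if the image of this class in $T^1_u(U/\calF;M)$ is zero.
\end{fact}

\begin{dfn}
Let $B$ be of finite type and $x\in\calF(B)$. We say that $\calF$ has a cotangent complex at $x$ if $T_x(\calF;-)$ is corepresented by an almost perfect complex $L_x$ of $B$-modules. We call $\calF$ admissible if this holds for all such $x$ and $\cl\calF$ preserves filtered colimits.
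\end{dfn}

Admissible prestacks are stable under fibre products. Let $A$ be a discrete Noetherian ring, complete along an ideal $I$ with $A/I$ of finite type. By \cite[Proposition 2.1.4]{HP23}, the prestack $\Spf A=\varinjlim_j\Spec A/I^j$ is the formal completion of $\Spec A$ along $I$, on \emph{all} animated rings. The first description shows that $\Spf A$ is classical, and the second that it admits a deformation theory. It is admissible: $L_{A/\bZ_p}\otimes^L_AA/I^j$ is almost perfect by the transitivity triangle.

\begin{dfn}\label{dfn-chart}
A map $U\to\calF$ is versal at $u\in U(k)$ if $T^1_u(U/\calF)=0$, and smooth at $u$ if $T^i_u(U/\calF)=0$ for all $i\geq1$. A chart is a map $\Spf A\to\calF$ with $A$ as above. We say that $\calF$ is classical at $x\in\calF(k)$ if some chart is smooth at a point above $x$.
\end{dfn}

Versality and smoothness are stable under composition and base change. A \emph{local chart} at $x\in\calF(k)$ is a chart $V=\Spf R$, with $(R,\fm)$ complete local with residue field $k$, whose closed point maps to $x$. We have
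\begin{equation}\label{colimT}
T^i(V/\calF)=\varinjlim_jT^i(\Spec(R/\fm^j)/\calF).
\end{equation}
By Fact \ref{obstruction}, a local chart is therefore versal if and only if it has the usual lifting property for surjections of discrete Artinian local rings with residue field $k$. We call it \emph{minimal} if it is versal and $T^0(V)\to T^0(\calF)$ is bijective.

The main result of this section is the following.

\begin{thm}\label{criterion}
For an admissible prestack $\calF$ the following are equivalent: {\rm(1)} $\calF$ is classical; {\rm(2)} $\calF$ is weakly classical; {\rm(3)} $\calF$ is classical at every finite-field point.
\end{thm}

\subsection{Versal charts}

\begin{prop}\label{chart}
Suppose that $\calF$ has a cotangent complex at $x\in\calF(B)$. Then $x$ extends to a chart $\Spf A\to\calF$, with $A/I=B$, which is versal at all finite-field points. If $B=k$, the chart can be chosen minimal.
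\end{prop}

\begin{proof}
Represent $N_0=\cofib(L_x\to L_{B/\bZ_p})$ by a homologically bounded below complex of finite projective $B$-modules, and let $P$ be its subcomplex in homological degrees $\leq0$. Starting with $(B_0,x_0)=(B,x)$, we construct finite type nilpotent thickenings $B_i$ of $B$, compatible points $x_i\in\calF(B_i)$, and compatible maps
\[
P\to N_i:=\cofib(L_x\to L_{B_i/\bZ_p}\otimes^L_{B_i}B)
\]
whose cofibres $C_i$ are $1$-connective.

Given these data for $i$, put $M_i=\pi_1C_i$, a finite $B$-module. By Fact \ref{obstruction}, the composite $N_i\to C_i\to M_i[1]$ defines a square-zero extension $B_{i+1}$ of $B_i$ by $M_i$ and a point $x_{i+1}$. The complex
\[
D_i=\cofib(N_{i+1}\to N_i)=L_{B_i/B_{i+1}}\otimes^L_{B_i}B
\]
is $1$-connective. The tautological map $\tau:D_i\to M_i[1]$ is bijective on $\pi_1$, and by construction the two maps $N_i\to M_i[1]$, through $C_i$ and through $D_i$, are homotopic. The obstruction to a compatible map $C_i\to D_i$ is a map $P[1]\to\cofib(\tau)$. It vanishes because $\cofib(\tau)$ is $3$-connective. Taking fibres of the maps out of $N_i$, we get $P\to N_{i+1}$ with cofibre $C_{i+1}=\fib(C_i\to D_i)$. Since $\pi_1C_i\to\pi_1D_i$ is bijective, $C_{i+1}$ is $1$-connective and
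\begin{equation}\label{zero}
\text{the map }M_{i+1}\to M_i\text{ is zero.}
\end{equation}

For $j>i$ put $J_{j,i}=\ker(B_j\to B_i)$ and $I_j=J_{j,0}$. By \eqref{zero},
\[
J_{j,i}/I_jJ_{j,i}=\pi_1(L_{B_i/B_j}\otimes^L_{B_i}B)=\pi_1\cofib(C_j\to C_i)=M_i=J_{j,i}/J_{j,i+1}.
\]
Hence $J_{j,i}=I_j^{i+1}$. By \cite[Chapter 0, 7.2.7--7.2.8]{EGA}, $A=\varprojlim B_i$ is a Noetherian $I$-adically complete ring with $A/I^{i+1}=B_i$. Every finite-field point of $\Spf A$ factors through $B$. At such a point $T^1(\Spf A/\calF)=\varinjlim\Ext^1_B(N_i,k)$. As $\Ext^1_B(P,k)=0$, this is a quotient of $\varinjlim\Hom_B(M_i,k)$, which vanishes by \eqref{zero}.

If $B=k$, represent $N_0$ by a complex with zero differentials. Then $\Ext^0(N_0,k)\to\Ext^0(P,k)$ is bijective, while each $\Ext^0(N_i,k)\to\Ext^0(P,k)$ is injective. So $T^0(\Spec k/\calF)\to T^0(\Spf A/\calF)$ is surjective. Since $T^0(\Spec k)=0$, the map $T^0(\Spf A/\calF)\to T^0(\Spf A)$ is zero, and the chart is minimal.
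\end{proof}

\begin{lem}\label{independent}
Suppose that $\calF$ has a cotangent complex at $x\in\calF(k)$ and is classical at $x$. If a chart $U$ is versal at a point $u$ above $x$, then it is smooth at $u$. Consequently classicality at $x$ is insensitive to enlarging $k$.
\end{lem}

\begin{proof}
Let $V$ be a chart which is smooth at $v$ above $x$, and let $Z$ be a versal local chart of $U\times_\calF V$ at $(u,v)$. The maps $Z\to U$ and $Z\to V$ are versal. Thus the ring of $Z$ is a power series ring over the completed local rings of $U_{W(k)}$ and of $V_{W(k)}$, and both maps are smooth. It follows that $Z\to\calF$ is smooth. We conclude by the exact sequence $T^i(Z/\calF)\to T^i(U/\calF)\to T^{i+1}(Z/U)$.
\end{proof}

\begin{lem}\label{dimension}
Suppose that $\calF$ has a cotangent complex at $x\in\calF(k)$, and let $V=\Spf R$ be a versal local chart at $x$. Then
\[
\dim R\geq1+t^0(V)-t^1_x(\calF).
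\]
If $T^i_x(\calF)=0$ for $i\geq2$, then equality holds if and only if $\calF$ is classical at $x$.
\end{lem}

\begin{proof}
Write $R=W(k)[[z_1,\dots,z_r]]/J$ with $r=t^0(V)$. The minimal number of generators of $J$ is $t^1(V)$, and $T^1(V)\to T^1(\calF)$ is injective by versality. This gives the inequality. Equality holds if and only if that injection is bijective and $J$ is generated by a regular sequence. The last condition is equivalent to $T^i(V)=0$ for all $i\geq2$. On the other hand, a versal chart is smooth if and only if $T^i(V)\to T^i(\calF)$ is bijective for all $i\geq1$.
\end{proof}

\subsection{Proof of the criterion}
We state the implication (2)$\Rightarrow$(3) under weaker hypotheses, for use in Section \ref{sec-perf}.

\begin{prop}\label{necessary}
Suppose that $\calF$ admits a deformation theory, that $\cl\calF$ preserves filtered colimits, and that $\calF$ has a cotangent complex at $x\in\calF(k)$. If $\calF$ is weakly classical, then it is classical at $x$.
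\end{prop}

\begin{proof}
Let $V=\Spf R$ be a minimal chart at $x$, and let $\theta\in T^i(V/\calF)$ with $i\geq2$. By \eqref{colimT} and Fact \ref{obstruction}, $\theta$ comes from a square-zero extension $S$ of some $R/\fm^j$ by $k[i-1]$ and a point $y\in\calF(S)$.

Weak classicality implies that, \'etale locally on $S$, the point $y$ is induced along a map $D\to S$ with $D$ discrete. Base change along $W(k)\to W(k')$ preserves minimality and is injective on $T^i$, so we may assume that this holds on $S$ itself. We may take $D$ of finite type. The map $D\otimes_{\bZ_p}W(k)\to S$ is a point of the formal completion at a maximal ideal, so it factors through the quotient by a power of that ideal. Thus we may take $D$ Artinian local with residue field $k$. By versality, $y$ now lifts to a map $g:\Spec S\to V$ over $\calF$ and under $\Spec k$.

By versality again, the restriction of $g$ to $\Spec R/\fm^j$ extends to a map $s:V\to V$ over $\calF$. By minimality $s$ is the identity on $T^0(V)$. The corresponding endomorphism of $R$ is therefore surjective, hence bijective. Now $s^{-1}g$ is a lift of $y$ extending the inclusion $\Spec R/\fm^j\to V$, so $\theta=0$ by Fact \ref{obstruction}.
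\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Only (3)$\Rightarrow$(1) remains. Let $\calP$ be the class of admissible prestacks satisfying (3). In this proof, smooth means smooth at all finite-field points.

\textbf{Step 1}: if $\calF\in\calP$ and $\calY\to\calF$ is smooth with $\calY$ admissible, then $\calY\in\calP$. Indeed, a versal local chart $Z\to\calY$ is versal over $\calF$, hence smooth over $\calF$ by Lemma \ref{independent}. The sequence $T^{i-1}(\calY/\calF)\to T^i(Z/\calY)\to T^i(Z/\calF)$ then gives $T^i(Z/\calY)=0$ for $i\geq2$.

\textbf{Step 2}: let $\calF\in\calP$. For each finite type point $x\in\calF(B)$ choose a chart $U_x$ as in Proposition \ref{chart}. It is smooth by Lemma \ref{independent}. We claim that $\coprod_xU_x(R)\to\calF(R)$ is surjective on $\pi_0$ for every animated ring $R$.

Let $y\in\calF(R)$. Its image in $\calF(\pi_0R)$ comes from some finite type point $x\in\calF(B)$, which has a tautological lift $u\in U_x(B)$. The cotangent complex of $U_x/\calF$ at $u$ is almost perfect, and its fibres at the closed points of $\Spec B$ lie in homological degrees $\leq0$. It is thus a perfect complex of projectives in those degrees. Hence $T^i_u(U_x/\calF;M)=0$ for all $i\geq1$ and all discrete $B$-modules $M$. The obstruction to extending a lift of $y$ from $\tau_{\leq j}R$ to $\tau_{\leq j+1}R$ lies in $T^{j+2}_u(U_x/\calF;\pi_{j+1}R)=0$. Both prestacks are nilcomplete, so $y$ lifts to $U_x(R)$.

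\textbf{Step 3}: call a map of anima $j$-connected if it is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$, at all base points. We prove by induction that $\epsilon_\calF$ is objectwise $j$-connected for all $\calF\in\calP$. The case $j=-1$ is empty.

Let $U_\bullet$ be the \v Cech nerve of $\coprod U_x\to\calF$. By Step 2, $\calF$ is the objectwise realisation of $U_\bullet$. Restriction and left Kan extension preserve colimits, so $\epsilon_\calF$ is the realisation of $\epsilon_{U_\bullet}$. The map $\epsilon_{U_0}$ is an equivalence. For $s\geq1$, Step 1 shows that $U_s$ is a coproduct of members of $\calP$, so $\epsilon_{U_s}$ is $j$-connected by induction. A map of simplicial anima which is $(j+1-s)$-connected in each degree $s$ has $(j+1)$-connected realisation \cite[Lemma 2.4]{ERW19}. This completes the induction.
\end{proof}

\section{$\calX_G\simeq\Lan\cl\calX_G$}

\subsection{The derived stack $\calX_G$}
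A prism $(A,I)\in(\calO_K)_\Prism$ is transversal if $A/I$ is $p$-torsion free. For such a prism, and for a $p$-nilpotent animated ring $M$ or a connective module $M$ over one, put $\calO_M(A)=(A\otimes^L_{\bZ_p}M)^\wedge_I[1/I]$. The rings $A/I^j$ are flat over $\bZ_p$, so
\begin{equation}\label{homotopy}
\pi_i\calO_M(A)=\big(\varprojlim_jA/I^j\otimes_{\bZ_p}\pi_iM\big)[1/I].
\end{equation}
For a derived prestack $\calY$ we set
\[
\calX_\calY(R)=\varprojlim_{(A,I)\text{ transversal}}\calY(\calO_R(A))^{\varphi=1}.
\]
We write $\calX_G$ for $\calX_{BG}$, as in \cite[Definition 1.6]{Min24}. For $\calY=B\GL_d$ or $\calY=\Perf$, the descent theorem \cite[Theorem 5.8]{Mat22} identifies this limit with the limit over all prisms, and with the totalisation over the \v Cech nerve $\frakS^\bullet$ of a Breuil--Kisin prism. In particular $\calX_{\GL_d}=\calX$.

By \eqref{homotopy}, the functor $R\mapsto\calO_R(A)$ preserves truncations, surjections with nilpotent kernel on $\pi_0$, and pullbacks along them. So if $\calY$ admits a deformation theory, then so does $\calX_\calY$. This applies to $BG$ for smooth $G$, and to $\Perf$ \cite{TV07}. For a crystal $\calE$ with coefficients in $B$ put
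\[
R\Gamma(\calE,M)=\varprojlim_{(A,I)}\big(\calE(A)\otimes_{\calO_B(A)}\calO_M(A)\big)^{\varphi=1},
\]
with derived Frobenius invariants. If $\calY$ has a perfect tangent complex $T_\calY$, then passing to the limit gives
\begin{equation}\label{tangent}
T_x(\calX_\calY;M)=R\Gamma(x^*T_\calY,M).
\end{equation}

We will use the following results of Min.

\begin{thm}[{\cite[Theorems 1.2 and 1.7]{Min24}, \cite[Proposition 3.40]{Min23}}]\label{Min}\leavevmode
\begin{enumerate}
\item Let $G$ be flat affine of finite type over $\bZ_p$. For discrete $R$, $\calX_G(R)$ is the groupoid of exact tensor functors from ${\rm Rep}(G)$ to \'etale $(\varphi,\Gamma)$-modules with coefficients in $R$. The functor $\cl\calX_G$ preserves filtered colimits.
\item At every finite type point, $\calX_{\GL_d}$ has a perfect cotangent complex, namely a shift of the dual of the adjoint Herr complex.
\end{enumerate}
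\end{thm}

\begin{lem}\label{cohomology}
Let $\calE$ be a Laurent $F$-crystal of vector bundles with coefficients in a finite type ring $B$. Then $R\Gamma(\calE,-)$ is corepresented by a perfect complex. If $B=k$, then $R\Gamma(\calE,k)$ is the Galois cohomology of the corresponding representation.
\end{lem}

\begin{proof}
The crystal $\calE$ is a direct summand of $\End(\calE\oplus\calO_B)$. By \eqref{tangent}, $R\Gamma(\calE,-)[1]$ is then a retract of the tangent functor at $\calE\oplus\calO_B$, and Theorem \ref{Min}(2) gives the first claim. The second follows from the equivalence between perfect Laurent $F$-crystals and lisse complexes of $\bZ_p$-sheaves on the generic fibre \cite[Corollary 3.7]{BS23}.
\end{proof}

\subsection{Classicality of $\calX_G$}

\begin{thm}\label{main1}
Let $G$ be smooth affine over $\bZ_p$. Then $\calX_G$ is classical if and only if it is weakly classical, if and only if the inequality $\dim R^\square_{\bar\rho}\geq1+(n+1)\dim G$ is an equality for all $\bar\rho$. This is the case if $G$ is generalised reductive.
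\end{thm}

\begin{proof}
We have $T_{BG}=\fg[1]$. So $\calX_G$ is admissible by Theorem \ref{Min}(1), \eqref{tangent} and Lemma \ref{cohomology}, and Theorem \ref{criterion} applies.

Over a finite ring, \'etale $(\varphi,\Gamma)$-modules are the same as Galois representations \cite[\S3.6]{EG22}. Thus a point of $\calX_G$ over a finite ring is a $G$-torsor with a continuous action of $G_K$. After enlarging $k$, any $x\in\calX_G(k)$ comes from some $\bar\rho:G_K\to G(k)$. Since $G$ is smooth, trivialisations of torsors lift along nilpotent thickenings. So $V=\Spf R^\square_{\bar\rho}$ is a versal local chart at $x$. We have
\[
T^i_x(\calX_G)=H^{i+1}(\fg_{\bar\rho}),\qquad t^0(V)=\dim Z^1(G_K,\fg_{\bar\rho})=\dim G-h^0(\fg_{\bar\rho})+h^1(\fg_{\bar\rho}).
\]
Hence $T^i_x(\calX_G)=0$ for $i\geq2$ and $t^0(V)-t^1_x(\calX_G)=(n+1)\dim G$. Lemma \ref{dimension} gives the inequality and the equivalences. For generalised reductive $G$, the ring $R^\square_{\bar\rho}$ is flat over $W(k)$ of relative dimension $(n+1)\dim G$ by \cite[Theorem 1.1]{PQ24} (by \cite[Theorem 1.1]{BIP23} for $\GL_d$).
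\end{proof}

\begin{rmk}
Let $G$ be generalised reductive. The fibre of $\calX_G\to\calX_{G/G^0}$ over any $\Spf\bZ_p$-point is admissible and has the same tangent complexes as $\calX_G$. It is classical by Step 1 in the proof of Theorem \ref{criterion}. This covers the modified stacks of \cite{Min24} and the stacks of $L$-parameters.
\end{rmk}

\section{$\calX_G$ for general groups}
The goal of this section is the following theorem. Conditions (A) and (B) are those of the introduction.

\begin{thm}\label{main2}\leavevmode
\begin{enumerate}
\item Let $G$ be smooth affine over $\bZ_p$, with $p\nmid2\,|\pi_0(G_{\bar\bF_p})|$ and $n>2(\dim G)^2$. Then $\calX_G$ is classical if and only if {\rm(A)} holds.
\item Let $G$ be smooth affine over $\bZ[1/N]$. If $p$ is large enough in terms of $G$ alone, then $\calX_G$ is classical if and only if {\rm(A)} and {\rm(B)} hold.
\end{enumerate}
\end{thm}

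Let $\kappa$ be a finite extension of either $\bF_p$ or $\bQ_p$, which we enlarge when convenient. For a continuous $\rho:G_K\to G(\kappa)$, let $R_\rho$ pro-represent the lifts of $\rho$ to Artinian local $\kappa$-algebras with residue field $\kappa$, and put
\[
e(\rho)=\dim R_\rho-(n+1)\dim G .
\]
In characteristic $p$ we have $R_{\bar\rho}=R^\square_{\bar\rho}/p$. In characteristic $0$, the rings $R_\rho$ for the lifts $\rho:G_K\to G(\calO_\kappa)$ of $\bar\rho$ are, up to extension of scalars, the completed local rings of $R^\square_{\bar\rho}[1/p]$ at its closed points (cf.\ \cite[\S2.3]{Kis09}). An irreducible component of $\Spec R^\square_{\bar\rho}$ either lies in the special fibre or meets the generic fibre. So Theorem \ref{main1} gives
\begin{equation}\label{excess}
\calX_G\text{ is classical}\iff
\begin{cases}e(\bar\rho)\leq1&\text{for all }\bar\rho:G_K\to G(k),\text{ and}\\ e(\rho)\leq0&\text{for all }\rho:G_K\to G(\calO_\kappa),\ \kappa/\bQ_p\text{ finite.}\end{cases}
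\end{equation}

\subsection{Fields of large degree}
Theorem \ref{main2}(1) follows from \eqref{excess} and the next proposition.

\begin{prop}\label{large-degree}
Under the hypotheses of Theorem \ref{main2}(1), we have $e(\bar\rho)=a(\bar\rho)$ and $e(\rho)=0$ for all $\bar\rho$ and $\rho$ as in \eqref{excess}.
\end{prop}

We need a lemma on commutators.

\begin{lem}\label{flat}
Let $H$ be a smooth connected affine group over a field, with derived group $D$. If $g\geq(\dim H)^2$, the map $c_g:H^{2g}\to D$, $(a_i,b_i)\mapsto\prod_i[a_i,b_i]$, is flat.
\end{lem}

\begin{proof}
Put $h=\dim H$; we may assume $h>0$. The closures of the images of the $c_j$ form an increasing chain of irreducible varieties, which is constant from the first repetition on. Its final term is a subgroup, hence is $D$. So $c_j$ is dominant for $j\geq h$. Write $c_g$ as the product of $h$ dominant maps in disjoint sets of variables. Each factor is flat on a dense open subset of its source, and $c_g$ is flat wherever one factor is. The non-flat locus of $c_g$ thus has codimension at least $h\geq\dim D$. Hence every fibre of $c_g$ has codimension at least $\dim D$. The source and target are smooth, so $c_g$ is flat.
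\end{proof}

\begin{proof}[Proof of Proposition \ref{large-degree}]
Put $g=\lfloor(n-1)/2\rfloor\geq(\dim G)^2$ and $l=n-2g$. As $p$ is odd, the theorem of Jannsen--Wingberg (\cite{JW82}, \cite[Theorem 7.5.14]{NSW08}) presents $G_K$ by generators $\sigma,\tau,x_0,\dots,x_n$ and three conditions: the $x_i$ normally generate a pro-$p$ group; $\sigma,\tau$ satisfy the relation defining the tame quotient $G_K^{\rm t}$; and
\[
w\cdot[x_{l+1},x_{l+2}]\cdots[x_{n-1},x_n]=1,
\]
where $w$ is a certain profinite word in $\sigma,\tau,x_0,\dots,x_l$.

We treat both characteristics together, writing $\rho$ for the representation. Put $H=G_\kappa$, $D=[H^0,H^0]$ and $\bar H=H/D$. The image of $G_K$ in $\pi_0(H)$ has order prime to $p$; in characteristic $0$ it is a quotient of the image in $\pi_0(G_{\bar\bF_p})$. So $\rho(x_i)\in H^0$. Lifts of the $\rho(\sigma),\rho(\tau),\rho(x_i)$ to an Artinian $\kappa$-algebra lie in $G(B)$ for a finite local $\bZ_p$-algebra $B$. The congruence subgroup of $G(B)$ is pro-$p$, so the first condition is automatic for such lifts.

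Let $\calY_H$ be the formal scheme of lifts of $(\rho(\sigma),\rho(\tau),\rho(x_0),\dots,\rho(x_l))$ satisfying the tame relation, and define $\calY_{\bar H}$ likewise. Every $\kappa$-representation of $G_K^{\rm t}$ has $H^2=0$ and $h^0=h^1$. Hence $\calY_H\to\calY_{\bar H}$ is formally smooth of relative dimension $(l+2)\dim D$. Let $\bar\calZ\subset\calY_{\bar H}$ be the locus $w=1$, and let $\calZ\subset\calY_H$ be its preimage. Since $\bar H^0$ is commutative, the deformation space $\Spf\bar R$ of $\rho\bmod D$ is the product of $\bar\calZ$ with a completion of $(\bar H^0)^{2g}$. The map $\Spf R_\rho\to\calZ$ is a base change of a completion of $c_g$, which is flat by Lemma \ref{flat}. Therefore
\[
\dim R_\rho-\dim\bar R=(l+2)\dim D+2g\dim D-\dim D=(n+1)\dim D .
\]

It remains to compute $\dim\bar R$. Put $C=\bar H^0$, with formal group $\hat C$, so that $\Spf\bar R=Z^1(G_K,\hat C)$. The action on $C$ factors through a group $\Delta={\rm Gal}(E/K)$ of order prime to $p$. So
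\[
Z^1(G_K,\hat C)\cong\hat C/\hat C^\Delta\times\Hom_\Delta(G_E^{\rm ab}(p),\hat C).
\]
By class field theory $G_E^{\rm ab}(p)\cong\mu_{p^\infty}(E)\oplus\bZ_p\oplus\bZ_p[\Delta]^n$, because $\bZ_p[\Delta]$-lattices are projective and determined by their characters. This gives
\[
\dim\bar R=(n+1)\dim C+\dim\Hom_\Delta(\mu_{p^\infty}(E),C).
\]
The last term is $0$ in characteristic $0$. In characteristic $p$ only the unipotent part $A_G$ of $C$ contributes to it. Since $\mu_{p^\infty}(E)$ is the module of $G_E$-coinvariants of $\bZ_p(1)$, the term is $\dim\Hom_{G_K}(\bZ_p(1),A_G)=a(\rho)$.
\end{proof}

\subsection{Quadratic cones}
Let $p$ be odd. We call $\rho_0:G_K\to G(\kappa)$ \emph{linearly reductive} if the Zariski closure $\Sigma$ of the image of $(\rho_0,\chi)$ in $(G\times\bG_m)_\kappa$ is linearly reductive. In characteristic $p$ this means that the image has order prime to $p$.

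Fix such a $\rho_0$. In this subsection a \emph{module} is a finite-dimensional representation of $\Sigma$ over $\kappa$. Modules are semisimple, so each $H^i$ is exact on them. We enlarge $\kappa$ so that the distinct simple constituents $M_1,\dots,M_s$ of $\fg$ are absolutely simple. For a module $M$ write $M=H^0(M)\oplus M'$. For a Lie algebra $\fn$ in modules put
\[
Q(\fn)=\{x\in H^1(\fn):[x\cup x]=0\text{ in }H^2(\fn)\}.
\]
We regard $Y_{\rho_0}=\fg'\times Q(\fg)$ as a scheme, cut out of an affine space by $h^2(\fg)\leq\dim G$ quadrics.

\begin{prop}\label{quadratic}
Let $c\geq2$, with $c<p$ if $\kappa$ is finite. For Lie algebras $\fn$ in modules, nilpotent of class $\leq c$ and with constituents among the $M_i$, there is a natural bijection
\[
\Phi:\fn'\times Q(\fn)\to Z^1(G_K,\exp\fn),
\]
where $\exp\fn$ is the group given by the Campbell--Hausdorff formula.
\end{prop}

\begin{proof}
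Put $V=\bigoplus_iH^1(M_i)^*\otimes M_i$, and let $z_1$ be a cocycle representing the tautological class in $H^1(V)$. For a module $M$, the map $\Hom_\Sigma(V,M)\to H^1(M)$, $\phi\mapsto\phi(z_1)$, is injective. It is bijective if the constituents of $M$ are among the $M_i$. Applying the injectivity to $M^*(1)$ and dualising, we find that
\begin{equation}\label{onto}
z_1\cup-:H^1(M)\to H^2(V\otimes M)\text{ is surjective for every module }M.
\end{equation}
Let $\ff=\bigoplus_{j\leq c}\ff_j$ be the free nilpotent Lie algebra of class $c$ on $V$. By exactness of $H^2$ there is a smallest submodule $\fr\subset\ff_2$ with $[z_1\cup z_1]\in H^2(\fr)$. Let $\fu=\bigoplus\fu_j$ be the quotient of $\ff$ by the ideal generated by $\fr$.

\textbf{Step 1}: $z_1$ lifts to a cocycle $z\in Z^1(G_K,\exp\fu)$. The obstruction to lifting to degree $2$ is $\frac12[z_1\cup z_1]$, which is zero in $H^2(\fu_2)$. Suppose that we have a lift to degree $j\geq2$. The next obstruction lies in $H^2(\fu_{j+1})$. Multiplying the lift by $y\in Z^1(G_K,\fu_j)$ adds $[z_1\cup y]$ to this obstruction, since $[\fu_j,\fu_j]$ has degree $>j+1$. The bracket $V\otimes\fu_j\to\fu_{j+1}$ is surjective, so by \eqref{onto} some $y$ kills the obstruction.

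\textbf{Step 2}: the definition of $\Phi$. A class $x\in H^1(\fn)$ corresponds to a map $V\to\fn$, hence to a homomorphism $\phi_x:\ff\to\fn$. By the choice of $\fr$, we have $x\in Q(\fn)$ if and only if $\phi_x$ factors through $\fu$. Put
\[
\Phi(b,x)(\sigma)=\exp(b)\cdot\phi_x(z(\sigma))\cdot\exp(-\sigma b).
\]

\textbf{Step 3}: $\Phi$ is bijective. We argue by induction on $\dim\fn$. Let $M\neq0$ be the centre of $\fn$, put $\bar\fn=\fn/M$, and take $(\bar b,\bar x)\in\bar\fn'\times Q(\bar\fn)$. Choose a lift $x\in H^1(\fn)$ of $\bar x$. The class $[x\cup x]\in H^2(M)$ does not depend on this choice, and it vanishes if and only if $(\bar b,\bar x)$ lifts to $\fn'\times Q(\fn)$.

We have $\phi_x(\fr)\subset M$. So $\phi_x$ factors through $\ff/([\ff,\fr])$, a central extension of $\fu$ by $\fr$. The obstruction to lifting $z$ to this extension is $\frac12[z_1\cup z_1]\in H^2(\fr)$, as one sees by projecting to $\ff/\ff_{\geq3}$. Hence the obstruction to lifting $\Phi(\bar b,\bar x)$ to $\exp\fn$ is $\frac12[x\cup x]$.

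The two sets of lifts are therefore empty simultaneously. If they are not empty, they are torsors under $M'\times H^1(M)$ and $Z^1(G_K,M)$. The map $\Phi$ is equivariant for the isomorphism $(b,x)\mapsto(\sigma\mapsto b-\sigma b+\phi_xz_1(\sigma))$ between these groups, so it is bijective.
\end{proof}

Next we compute the dimension of the cone. For any $\rho$ put $\Xi_\rho=H^0(\fg^*_\rho(1))=H^2(\fg_\rho)^*$, viewed as a linear subvariety of $\fg^*$. For $\xi\in\Xi_{\rho_0}$, the radical $\fg_\xi$ of the form $\xi([-,-])$ is a submodule of $\fg$. Put $h(\xi)=h^0(\fg/\fg_\xi)$.

\begin{lem}\label{cone}
We have
\[
\dim Y_{\rho_0}=(n+1)\dim G+\max_r\big(\dim\{\xi\in\Xi_{\rho_0}:n\,m(\xi)+h(\xi)=r\}-r\big).
\]
\end{lem}

\begin{proof}
We may extend scalars to $\bar\kappa$. Each $\xi\in\Xi_{\rho_0}$ defines a symmetric form $q_\xi(x,y)=\xi([x\cup y])$ on $H^1(\fg)$. It is the pullback of a perfect form along the surjection $H^1(\fg)\to H^1(\fg/\fg_\xi)$. Since $\fg/\fg_\xi\cong(\fg/\fg_\xi)^*(1)$, its rank is $h^1(\fg/\fg_\xi)=2n\,m(\xi)+2h(\xi)$.

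We claim that $H^1(\fg)=X_1\oplus X_2$, with $X_1$ and $X_2$ isotropic for all the $q_\xi$ at once. Write $H^1(\fg)=\bigoplus_MH^1(M)\otimes\Hom_\Sigma(M,\fg)$, with $M$ simple. The summand of $M$ pairs only with that of $M^*(1)$. If $M\not\cong M^*(1)$, put one of these two summands in $X_1$ and the other in $X_2$. If $M\cong M^*(1)$, the pairing $M\times M\to\kappa(1)$ is unique up to a scalar. It induces a perfect form on $H^1(M)$, which is alternating if the pairing is symmetric, and symmetric if the pairing is alternating. In both cases $h^1(M)$ is even; in the second case this is because $h^1(M)=n\dim M+2h^0(M)$ and $\dim M$ is even. So $H^1(M)$ is the sum of two Lagrangians, which we tensor with $\Hom_\Sigma(M,\fg)$. This proves the claim.

Thus $Q(\fg)$ is the zero locus of a bilinear map $\beta:X_1\times X_2\to H^2(\fg)$ with $\rk(\xi\beta)=n\,m(\xi)+h(\xi)$. We now use the symmetry of the geometric rank of a tensor (cf.\ \cite{KMZ}). Let $Q^*=\{(x_1,\xi):\xi\beta(x_1,-)=0\}\subset X_1\times\Xi_{\rho_0}$. The fibres of $Q(\fg)$ and $Q^*$ over $x_1$ are linear subspaces of the same codimension $\rk\beta(x_1,-)$. Hence $\dim Q(\fg)-\dim X_2=\dim Q^*-h^2(\fg)$. Projecting to $\Xi_{\rho_0}$ instead gives
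\[
\dim Q^*=\dim X_1+\max_r\big(\dim\{\xi:\rk\xi\beta=r\}-r\big).
\]
Finally $\dim\fg'+h^1(\fg)-h^2(\fg)=(n+1)\dim G$.
\end{proof}

\subsection{Large primes}
From now on $G$ is smooth affine over $\bZ[1/N]$. We will enlarge $N$ finitely many times, in a way that depends only on $G$, and consider only primes $p\nmid N$. We may assume that $G$ is closed in some $\GL_d$ and that all its geometric fibres have the same number of components. Put $\nu=2^{\dim G}+1$ and $c=d\nu$, and assume that $c!$ divides $N$.

We may also assume the following. For every $\bZ[1/N]$-algebra $B$, the truncated exponential and logarithm exchange the $X\in\fg(B)$ with $X^c=0$ and the $g\in G(B)$ with $(g-1)^c=0$. Indeed, this is an equality of two closed subschemes of a scheme of finite type, so it suffices to check it for $\bQ$-algebras. There $\exp(tX)$ lies in $G(B[[t]])$ and is polynomial in $t$, while $\exp(t\log g)$ is polynomial in $t$ and lies in $G(B)$ for all integers $t$.

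\begin{lem}\label{compare}\leavevmode
\begin{enumerate}
\item If $\kappa$ has characteristic $0$ and $\rho_0$ is linearly reductive, then $\dim R_{\rho_0}=\dim Y_{\rho_0}$.
\item For every $\bar\rho:G_K\to G(k)$ there is a linearly reductive $\bar\rho_0:G_K\to G(k)$ such that $\Xi_{\bar\rho}\subset\Xi_{\bar\rho_0}$ and $\dim R_{\bar\rho}\leq\dim Y_{\bar\rho_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lifts of $\rho_0$ to $B$ are the cocycles in $\exp(\fg\otimes\fm_B)$. Proposition \ref{quadratic}, applied with arbitrarily large class, shows that $R_{\rho_0}$ has the same Hilbert function as the cone $Y_{\rho_0}$ at its vertex.

(2) An irreducible $\bar\bF_p$-representation of $G_K$ of dimension $j$ is induced from a character of the unramified extension of degree $j$. If $j\leq d<p$, its image has order prime to $p$. By considering the semisimplification in $\GL_d$, we see that the image of $(\bar\rho,\omega)$ has a normal Sylow $p$-subgroup $P$. By Schur--Zassenhaus $P$ has a complement. Projecting to it defines $(\bar\rho_0,\omega)$, and clearly $\Xi_{\bar\rho}\subset\Xi_{\bar\rho_0}$. We have $\bar\rho=\bar z\bar\rho_0$ for a cocycle $\bar z$ with values in $P$.

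Let $J_0\subset M_d(k)$ be the non-unital algebra generated by the $g-1$ for $g\in P$. It is stable under conjugation by $\bar\rho_0$, and $J_0^d=0$. For an Artinian local $k$-algebra $B$ with $\fm_B^\nu=0$, put $J=J_0\oplus M_d(\fm_B)$ and
\[
\fn_B=J\cap\fg(B)=(J_0\cap\fg)\oplus(\fg\otimes\fm_B).
\]
Then $J^c=0$, so $\exp\fn_B=(1+J)\cap G(B)$. The lifts of $\bar\rho$ to $B$ are thus the cocycles in $\exp\fn_B$ reducing to $\bar z$. By Proposition \ref{quadratic}, they correspond to the points of $Y_{\bar\rho_0}(B)$ reducing to $y=\Phi^{-1}(\bar z)$. If $\calO_y$ is the local ring of $Y_{\bar\rho_0}$ at $y$, this says that
\[
R_{\bar\rho}/\fm^\nu\cong\calO_y/\fm^\nu .
\]
Put $\delta=\dim\calO_y$. After enlarging $k$, we can choose $\delta$ affine linear functions forming a system of parameters of $\calO_y$. The cone is defined by at most $\dim G$ quadrics, so by B\'ezout's theorem the quotient by these functions has length at most $2^{\dim G}<\nu$. Let $R'$ be the quotient of $R_{\bar\rho}$ by $\delta$ corresponding elements. Then $R'/\fm^\nu$ has length less than $\nu$, so $\fm^i=\fm^{i+1}$ in $R'$ for some $i$. Hence $R'$ is Artinian and $\dim R_{\bar\rho}\leq\delta$.
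\end{proof}

To evaluate the maximum in Lemma \ref{cone} we stratify $\fg^*$. Let $\tilde G=G\times\bG_m$ act on $\fg^*$ by the coadjoint action and by scaling, so that $\Xi_\rho$ is the fixed locus of $(\rho,\chi)$. After enlarging $N$, there are an integer $b\geq1$ and a finite partition of $\fg^*$ into $\tilde G$-stable locally closed subschemes $\calZ$ such that:
\begin{itemize}
\item $\calZ$ is smooth over $\bZ[1/N]$ of pure relative dimension $\delta(\calZ)$, and $m(\xi)$ has a constant value $m(\calZ)$ on it;
\item the stabiliser $S\subset\tilde G\times\calZ$ is smooth over $\calZ$;
\item the projection $S\to\bG_m\times\calZ$ either is smooth, in which case we call $\calZ$ \emph{conical}, or factors through $\mu_b\times\calZ$.
\end{itemize}
Over $\bQ$ such a partition exists by generic smoothness, generic flatness and Noetherian induction. For the last property, arrange that the condition $\xi\in\fg\cdot\xi$ holds everywhere or nowhere on $\calZ$. In the first case $S\to\bG_m$ is surjective on Lie algebras. In the second, each $S_\xi$ has finite image in $\bG_m$, of order at most its number of components. The partition then spreads out. On a conical stratum $\xi\in\fg\cdot\xi$, so the only conical stratum with $m=0$ is $\{0\}$.

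\begin{lem}\label{strata}
Suppose that $\omega$ has order greater than $b$, and let $\rho_0$ be linearly reductive, in either characteristic. Every stratum $\calZ$ meeting $\Xi_{\rho_0}$ is conical, and $G\cdot(\calZ\cap\Xi_{\rho_0})$ has dimension $\delta(\calZ)$. Moreover
\[
\dim Y_{\rho_0}=(n+1)\dim G+\max_{\calZ\cap\Xi_{\rho_0}\neq\emptyset}\big(\delta(\calZ)-(n+2)\,m(\calZ)\big).
\]
\end{lem}

\begin{proof}
Let $\xi$ be a $\bar\kappa$-point of $\calZ\cap\Xi_{\rho_0}=\calZ^\Sigma$. Then $\Sigma\subset S_\xi$, so $\calZ$ is conical by the hypothesis on $\omega$.

Let $s\in S_\xi(\bar\kappa)$ and let $v$ lie in the tangent space $T_\xi\calZ$ of the fibre. As $S\to\calZ$ is smooth, some $\bar\kappa[\varepsilon]$-point of $\tilde G$ lifting $s$ fixes $\xi+\varepsilon v$. This gives $sv-v\in{\rm Lie}(\tilde G)\cdot\xi=\fg\cdot\xi$. So $\Sigma$ acts trivially on $T_\xi\calZ/\fg\cdot\xi$, while $\fg\cdot\xi\cong\fg/\fg_\xi$ as a module.

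The fixed locus $\calZ^\Sigma$ is smooth because $\Sigma$ is linearly reductive. Its dimension at $\xi$ is therefore
\[
\dim(T_\xi\calZ)^\Sigma=\delta(\calZ)-2m(\calZ)+h(\xi).
\]
In particular $h$ is locally constant on $\calZ^\Sigma$, and the formula follows from Lemma \ref{cone}. We also have $T_\xi\calZ=\fg\cdot\xi+(T_\xi\calZ)^\Sigma$. So $G\times\calZ^\Sigma\to\calZ$ is smooth at $(1,\xi)$, and its image has dimension $\delta(\calZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
We may assume that $b$ is a multiple of $|\pi_0(G_{\bar\bQ})|$. Let $p>N$ satisfy $p-1>b\cdot\max(1,2(\dim G)^2)$. If $n>2(\dim G)^2$, then (B) holds trivially and part (1) applies. So assume that $n\leq2(\dim G)^2$. Then $\omega$ has order at least $(p-1)/n>b$. For every $\bar\rho$ there is now a $\sigma$ with $\bar\rho(\sigma)\in G^0$ and $\omega(\sigma)\neq1$, which forces $a(\bar\rho)=0$. Thus (A) holds, and we have to show that $\calX_G$ is classical if and only if (B) holds.

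Assume (B). Given $\bar\rho$, choose $\bar\rho_0$ as in Lemma \ref{compare}(2). By Lemma \ref{strata}, a stratum $\calZ\neq\{0\}$ meeting $\Xi_{\bar\rho_0}$ satisfies $m(\calZ)\geq1$ and
\[
\delta(\calZ)\leq\dim C_{m(\calZ)}\leq(n+2)m(\calZ).
\]
Hence $\dim R^\square_{\bar\rho}/p\leq\dim Y_{\bar\rho_0}=(n+1)\dim G$, and $\calX_G$ is classical by Theorem \ref{main1}.

Assume that (B) fails. Then some stratum $\calZ$ with $\delta(\calZ)>(n+2)m(\calZ)$ contains a point $\bar\xi\in\Xi_{\bar\rho}(k)$ for some $\bar\rho$. By Lemma \ref{compare}(2) we may suppose that the image $\Delta\subset S_{\bar\xi}(k)$ of $(\bar\rho,\omega)$ has order prime to $p$. The stratum $\calZ$ is conical. We now lift these data to characteristic $0$.

By smoothness $\bar\xi$ lifts to $\xi\in\calZ(W(k))$. The map $S_\xi(W(k))\to S_\xi(k)$ is surjective with pro-$p$ kernel, so $\Delta$ lifts to a subgroup of $S_\xi(W(k))$. This gives a homomorphism $r:G_K\to S_\xi(W(k))$ whose $\bG_m$-component is the Teichm\"uller lift $[\omega]$. The centraliser of $\Delta$ in $S_\xi$ is smooth, and its Lie algebra $({\rm Lie}\,S_\xi)^\Delta$ surjects onto ${\rm Lie}\,\bG_m$. After enlarging $k$, its special fibre thus has a cocharacter whose $\bG_m$-component is $t\mapsto t^j$ with $j\neq0$. This lifts to a cocharacter $\lambda$ of the centraliser over $W(k)$ by \cite[IX, 3.6 and 7.1]{SGA3}.

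The character $\chi[\omega]^{-1}$ has image isomorphic to $\bZ_p$. It therefore equals $\psi^j$ for a continuous character $\psi:G_K\to1+\fm_\kappa$, with $\kappa/\bQ_p$ finite. Then $r\cdot(\lambda\circ\psi)$ has the form $(\rho_0,\chi)$, where $\rho_0:G_K\to G(\calO_\kappa)$ is linearly reductive and $\xi\in\calZ\cap\Xi_{\rho_0}$. By Lemmas \ref{compare}(1) and \ref{strata},
\[
e(\rho_0)\geq\delta(\calZ)-(n+2)m(\calZ)>0 .
\]
So $\calX_G$ is not classical, by \eqref{excess}.
\end{proof}

\section{$\calX_\Perf\not\simeq\Lan\cl\calX_\Perf$}\label{sec-perf}
In this section $p$ and $K$ are arbitrary again.

\begin{thm}\label{main3}
The stack $\calX_\Perf$ is classical at $\calE\in\calX_\Perf(k)$ if and only if $\calE$ is a shift of a vector bundle. In particular $\calX_\Perf$ is not weakly classical.
\end{thm}

To apply Proposition \ref{necessary} we need the following lemma.

\begin{lem}\label{limit}
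The functor $\cl\calX_\Perf$ preserves filtered colimits.
\end{lem}

\begin{proof}
Let $S$ be a discrete ring with an endomorphism $\varphi$, and let $E\in\Perf(S)^{\varphi=1}$ have Tor-amplitude in cohomological degrees $[a,b]$. We claim that $E$ is an iterated extension of objects $P_i[-i]$, $a\leq i\leq b$, where the $P_i$ are finite projective \'etale $\varphi$-modules. This is clear if $a=b$. Otherwise choose a surjection $f:S^r\to H^b(E)$. The map $f'=\varphi_E\circ\varphi^*f$ is a second such surjection. Each of $f,f'$ factors through the other, so elementary operations give a matrix $\Psi\in\GL_{2r}(S)$ with $(f,0)\Psi=(f',0)$. Thus $(f,0)$ defines a map $(S^{2r},\Psi)[-b]\to E$ in $\Perf(S)^{\varphi=1}$. Its cone has amplitude in $[a,b-1]$, and the claim follows by induction.

Let $R=\varinjlim R_i$ be a filtered colimit of discrete rings, and consider the exact functors
\[
F^j:\varinjlim_i\Perf(\calO_{R_i}(\frakS^j))^{\varphi=1}\to\Perf(\calO_R(\frakS^j))^{\varphi=1}.
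\]
We use two facts about finite projective \'etale $\varphi$-modules from the proof of \cite[Lemma 2.29]{Min23}. First, for every $j$, their derived Frobenius invariants commute with this colimit; this rests on \cite[Lemma 9.2]{BS22}. Second, for $j=0$, each of them descends to some $R_i$. By the claim, every $F^j$ is then fully faithful, and $F^0$ is an equivalence on objects of amplitude in $[a,b]$. So the $F^j$ induce an equivalence between the totalisations in amplitude $[a,b]$. For fixed $[a,b]$ the cores of these categories are uniformly truncated, so totalisation commutes with the filtered colimit. Taking the union over $[a,b]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\calF=\calX_\Perf$. The ring $\calO_k(\frakS)$ is a finite product of fields, so $\calE(\frakS)$ is a sum of shifts of projective modules. The truncations of such a complex commute with every base change. Hence the truncations of $\calE$ are crystals, and its cohomology objects correspond to $k$-representations $V_i$ of $G_K$. We have $T_\Perf=\End[1]$. By \eqref{tangent} and Lemma \ref{cohomology}, $\calF$ has a perfect cotangent complex at $\calE$, and there is a spectral sequence
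\[
E_2^{s,t}=H^s(N_t)\Longrightarrow T^{s+t-1}_\calE(\calF),\qquad N_t=\bigoplus_i\Hom_k(V_i,V_{i+t}).
\]
If at most one $V_i$ is nonzero, then $\calE$ is in the image of a map $\calX_{\GL_d}\to\calF$ which is an equivalence on tangent complexes. So $\calF$ is classical at $\calE$ by Theorem \ref{main1}.

Suppose now that at least two of the $V_i$ are nonzero and that $\calF$ is classical at $\calE$. A minimal chart $U=\Spf R$ at $\calE$ is smooth by Lemma \ref{independent}, so $T^i(U)=T^i(\calF)$ for $i\geq1$. These groups vanish for large $i$. Write $R$ as a quotient of a power series ring over $W(k)$. The relative cotangent complex then has finite projective dimension. By Avramov's theorem \cite[Theorem 1.3]{Avr99}, a map of Noetherian rings of finite flat dimension with this property is a local complete intersection. Therefore $T^i(\calF)=T^i(U)=0$ for $i\geq2$, and Lemma \ref{dimension} gives
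\begin{equation}\label{dimR}
\dim R=1+t^0(\calF)-t^1(\calF).
\end{equation}
The terms $E_2^{1,t}$ survive, and $h^1(N_t)\geq n\dim N_t$. So $N_t=0$ for $t\geq2$. After a shift, the nonzero cohomology objects are $V_0$ and $V_1$. Put $N=\Hom_k(V_0,V_1)\neq0$.

Let $\calY$ be the derived stack of triples $(P_0,P_1,\eta)$, where the $P_i$ are vector bundles and $\eta:P_1[-1]\to P_0[1]$ is a map. It maps to $\Perf$ by taking the fibre $E$ of $\eta$. Its tangent complex is an extension of $\End(P_0)[1]\oplus\End(P_1)[1]$ by $\Hom(P_1,P_0)[2]$. Its tangent complex relative to $\Perf$ is
\[
\cofib\big(\End(P_0)\to\Hom(P_0,E)\big)=\Hom(P_0,P_1)[-1].
\]
The truncation triangle lifts $\calE$ to a point of $\calF'=\calX_\calY$. At this point $\calF'$ has a cotangent complex, $T^2(\calF')=0$ and $T^i(\calF'/\calF)=H^{i-1}(N)$. We get an exact sequence
\[
0\to T^0(\calF')\to T^0(\calF)\to H^0(N)\to T^1(\calF')\to T^1(\calF)\to H^1(N)\to0 .
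\]
Let $\Spf R'$ be a minimal chart of $\calF'$. By versality it maps to $U$ over $\calF$. This map is injective on $T^0$, so $R\to R'$ is surjective. Lemma \ref{dimension} now gives
\[
\dim R\geq\dim R'\geq1+t^0(\calF')-t^1(\calF')=1+t^0(\calF)-t^1(\calF)+h^1(N)-h^0(N).
\]
Since $h^1(N)-h^0(N)\geq n\dim N>0$, this contradicts \eqref{dimR}.

The last assertion of the theorem follows from Lemma \ref{limit} and Proposition \ref{necessary}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{EHKSY20}
\bibitem[Avr99]{Avr99} L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999).
\bibitem[BIP23]{BIP23} G. B\"ockle, A. Iyengar, V. Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023).
\bibitem[BS22]{BS22} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
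\bibitem[BS23]{BS23} B. Bhatt, P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).
\bibitem[EG22]{EG22} M. Emerton, T. Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215.
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Publ. Math. IH\'ES 4 (1960).
\bibitem[EGH22]{EGH22} M. Emerton, T. Gee, E. Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.
\bibitem[EHKSY20]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).
\bibitem[ERW19]{ERW19} J. Ebert, O. Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019).
\bibitem[GH19]{GH19} I. Glazer, Y. Hendel, \emph{On singularity properties of convolutions of algebraic morphisms}, Selecta Math. 25 (2019).
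\bibitem[GM88]{GM88} W. Goldman, J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).
\bibitem[GR14]{GR14} D. Gaitsgory, N. Rozenblyum, \emph{DG indschemes}, Contemp. Math. 610 (2014).
\bibitem[GR17]{GR17} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry, Vol. II}, AMS, 2017.
\bibitem[GV18]{GV18} S. Galatius, A. Venkatesh, \emph{Derived Galois deformation rings}, Adv. Math. 327 (2018).
\bibitem[HP23]{HP23} D. Halpern-Leistner, A. Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).
\bibitem[JW82]{JW82} U. Jannsen, K. Wingberg, \emph{Die Struktur der absoluten Galoisgruppe $\mathfrak p$-adischer Zahlk\"orper}, Invent. Math. 70 (1982).
\bibitem[Kis09]{Kis09} M. Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. 170 (2009).
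\bibitem[KMZ23]{KMZ} S. Kopparty, G. Moshkovitz, J. Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Anal. (2023).
\bibitem[Li24]{Li24} G. Li, \emph{Commuting schemes of upper triangular matrices and representation homology}, arXiv:2403.13953.
\bibitem[Lur18]{Lur18} J. Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem[Mat22]{Mat22} A. Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, J. Pure Appl. Algebra 226 (2022).
\bibitem[Min23]{Min23} Y. Min, \emph{Classicality of derived Emerton--Gee stack}, arXiv:2309.05066.
\bibitem[Min24]{Min24} Y. Min, \emph{Classicality of derived Emerton--Gee stack II: generalised reductive groups}, arXiv:2411.12661.
\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem[PQ24]{PQ24} V. Pa\v{s}k\=unas, J. Quast, \emph{On local Galois deformation rings: generalised reductive groups}, arXiv:2404.14622.
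\bibitem[Sch68]{Sch68} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. 130 (1968).
\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.
\end{thebibliography}

\end{document}
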